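\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
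\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hB}{\widehat{B}}

\title{\bf Classification of Perfect-Fluid Universal Spacetimes in Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a Friedmann--Lema\^itre--Robertson--Walker (FLRW) background, the field equations of every metric theory of gravity have the perfect-fluid form. We determine all spacetimes of dimension $D+1\geq4$ with this property, without assuming any symmetry. Away from regions where all field equations are proportional to the metric, they fall locally into four classes: generalized Robertson--Walker spacetimes with isotropy irreducible fibre, rotating line bundles over certain Hermitian symmetric spaces, exponential Bianchi~I metrics of constant volume, and one shearing family of Bianchi~V type. In four dimensions, an expanding spacetime has the property if and only if it is locally FLRW, while two anisotropic families without expansion have it as well. We also find the exact condition under which perfect-fluid universality extends to generalized Robertson--Walker geometries, and discuss the reduced field equations.
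\end{abstract}

\section{Introduction}

Cosmological models in modified gravity are usually built by moving the corrections to Einstein's equations to the matter side and reading them as an effective fluid. On an FLRW background this is always possible. G\"urses and Heydarzade proved that the field equations of any theory constructed from the Riemann tensor and its covariant derivatives have the perfect-fluid form there \cite{GH}, and later included scalar and vector fields \cite{GH-SVT}. Dalk\i rmaz and Heydarzade \cite{DH} extended the statement to auxiliary tensor fields of any rank that share the symmetry of the background. They deduced it from a decomposition of invariant tensors into monomials in $g_{\mu\nu}$ and the unit timelike vector $u_\mu$, and left open the extension to generalized Robertson--Walker (GRW) spacetimes. For the special Lagrangians $f(R)$ and $F(R,\square R,\ldots,\square^kR)$, the perfect-fluid form is known on all GRW spacetimes with harmonic Weyl tensor \cite{CMM1,CMM2}.

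All of these results start from a given geometry and provide a sufficient condition. Here we start from an arbitrary spacetime and find the necessary and sufficient one. We call a spacetime \emph{perfect-fluid universal} if the field equations of every metric theory have the form $\alpha g_{\mu\nu}+\beta u_\mu u_\nu$ on it, and \emph{proper} if there is no open set on which $\beta$ vanishes for all theories. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}. It says that for $D\geq3$ the following metrics, with $u=\partial_t$, are perfect-fluid universal, and that every proper perfect-fluid universal spacetime is locally one of them.

\medskip
\noindent\textbf{Class 1.} The GRW metrics
\begin{equation}\label{class1}
 g=-dt^2+a(t)^2\gamma ,
\end{equation}
where the Riemannian metric $\gamma$ is \emph{locally isotropy irreducible}: at each point, the local isometries fixing that point act irreducibly on the tangent space.

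\medskip
\noindent\textbf{Class 2.} For even $D$, the rotating metrics
\begin{equation}\label{class2}
 g=-(dt+A)^2+\gamma,\qquad dA=2\omega\,\Omega ,
\end{equation}
where $\omega\neq0$ is constant and $\gamma$ is a K\"ahler metric with K\"ahler form $\Omega$. The base is either flat or a product of one or more identical irreducible Hermitian symmetric spaces.

\medskip
\noindent\textbf{Class 3.} For constants $q_i$, not all zero, the metrics
\begin{equation}\label{class3}
 g=-dt^2+\sum_{i=1}^D e^{2q_it}dx_i^2,\qquad \sum_{i=1}^D q_i=0 .
\end{equation}

\noindent\textbf{Class 4.} For $D=2m+1$ and constants $b,s\neq0$, the metrics
\begin{equation}\label{class4}
 g=-dt^2+dr^2+e^{2br}\left(e^{2st}|dx|^2+e^{-2st}|dy|^2\right),\qquad x,y\in\R^m .
\end{equation}

In four dimensions this gives a converse to the results of \cite{GH,DH}, together with its only exceptions.

\begin{corollary}\label{cor:4d}
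A connected four-dimensional proper perfect-fluid universal spacetime is locally FLRW, or locally isometric to \eqref{class3} with $D=3$, or to \eqref{class4} with $m=1$. It is locally FLRW if $\nabla_\mu u^\mu\neq0$ at one point, or if $R_{\mu\nu}\xi^\mu\xi^\nu\geq0$ for one null vector $\xi\neq0$.
\end{corollary}

The theorem concerns the tensorial form of the background equations. The density and pressure still depend on the action. Its hypothesis involves only Euler--Lagrange tensors, and this matters for the answer. For general $q_i$, the metric \eqref{class3} has no continuous isotropy and carries many curvature tensors that are not of perfect-fluid form, but none of them is the field equation of a theory. Thus isotropy is sufficient for perfect-fluid universality and is not necessary.

It is useful to compare this with the theory of universal metrics, whose field equations are all proportional to $g_{\mu\nu}$ \cite{CGHP,HPP}; see \cite{GST} for a related notion for wave spacetimes. The word ``proper'' sets that case aside, and we do not classify it. In Riemannian signature, Bleecker \cite{Bleecker} identified the compact metrics that are critical for all curvature functionals with the isotropy irreducible ones. Hervik and Ortaggio \cite{HO} used such spaces as black hole horizons in arbitrary theories, and the easy direction for Class 1 is their argument. A converse of a different kind appears in \cite{MMD}, where a perfect-fluid Ricci tensor and further differential conditions are shown to imply the GRW form. Metrics of Class 3 are known as perfect-fluid solutions of Einstein--Gauss--Bonnet gravity \cite{KPT,CPT}, and those of Class 2 are of G\"odel type in the sense of \cite{GKS}. We claim no novelty for the individual line elements. What is new, to our knowledge, is that Classes 3 and 4 have the perfect-fluid form in every theory, and that the list is complete.

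Section~\ref{sec:app} applies the theorem to the field equations, to the GRW question of \cite{DH}, and to four dimensions. The arguments from invariant theory are collected in Appendix~\ref{app}.

Throughout, $(M,g)$ is a smooth connected spacetime of dimension $D+1\geq4$ and signature $(-,+,\ldots,+)$, with its Levi-Civita connection. The field $u$ is smooth, unit and timelike, and $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$. We identify vectors with covectors, and bilinear forms with endomorphisms, by means of $g$.

\section{Perfect-Fluid Universal Spacetimes}\label{sec:main}

A \emph{curvature tensor} is a real linear combination of contractions of products of $g$, $g^{-1}$ and the tensors $\nabla^j\Riem$. A scalar curvature tensor is called a \emph{curvature scalar}; constants are included. For a curvature scalar $J$, let $P_J(k)=\frac{d}{d\varepsilon}J(g+\varepsilon k)|_{\varepsilon=0}$. Integration by parts gives
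\begin{equation}\label{firstvar}
 P_J(k)+\tfrac12J\tr k=E[J]^{\mu\nu}k_{\mu\nu}+\Div\Theta_J(k).
\end{equation}
Here $E[J]$ is the symmetric, divergence-free Euler--Lagrange tensor of the Lagrangian $J$. The vector $\Theta_J(k)$ is linear in $k$ and is formed by contracting curvature tensors with $k$ and its covariant derivatives.

\begin{definition}
A symmetric tensor is \emph{perfect} if it has the form $\alpha g+\beta\,u\otimes u$. The triple $(M,g,u)$ is \emph{perfect-fluid universal} if $E[J]$ is perfect for every curvature scalar $J$. It is \emph{proper} if there is no non-empty open set on which every $E[J]$ is proportional to $g$.
\end{definition}

Writing $P_J^*$ for the formal adjoint of $P_J$, we have for any smooth function $F$
\begin{equation}\label{EF}
 E[F(J_1,\ldots,J_l)]=\tfrac12Fg+\sum_{c=1}^l P_{J_c}^*(\partial_cF),
 \qquad
 P_R^*\varphi=\nabla\nabla\varphi-(\square\varphi)g-\varphi\,\Ric .
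\end{equation}
The following properties will be used repeatedly.

\begin{property}\label{p:smooth}
On a perfect-fluid universal spacetime, $E[F(J_1,\ldots,J_l)]$ is perfect for every smooth, locally defined $F$.
\end{property}
\begin{proof}
By \eqref{EF}, the value at a point depends on only finitely many derivatives of $F$. We may therefore replace $F$ by a Taylor polynomial.
\end{proof}

\begin{property}\label{p:rank}
If $\zeta\otimes\zeta$ is perfect for a covector $\zeta$, then $\zeta$ is parallel to $u$.
\end{property}
\begin{proof}
Its restriction to $u^\perp$ is a multiple of $h$ of rank at most one, so it vanishes.
\end{proof}

\begin{property}\label{p:schur}
Suppose that a group of linear isometries preserves $\R u$ and acts irreducibly on $u^\perp$. Then every symmetric tensor $T$ that it preserves is perfect.
\end{property}
\begin{proof}
The spatial part of $T(u,\cdot)$ spans an invariant subspace of dimension at most one, so it vanishes. The eigenspaces of $T$ restricted to $u^\perp$ are invariant, so there is only one.
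\end{proof}

\begin{property}[cf.\ \cite{Bleecker,HO}]\label{p:riem}
A Riemannian metric $\gamma$ is locally isotropy irreducible if and only if all its symmetric rank-two curvature tensors are proportional to $\gamma$.
\end{property}
A proof is recalled in Appendix~\ref{app}. We now check the four classes, and then prove the converse according to whether or not the curvature scalars are constant.

\subsection{The Four Classes}

\begin{proposition}\label{prop:suff}
The metrics of Classes 1--4 are perfect-fluid universal.
\end{proposition}
\begin{proof}
\emph{Class 1.} Local isometries of $\gamma$ extend to local isometries of $g$ that preserve $t$. Property~\ref{p:schur} applies.

\emph{Class 2.} Let $\psi$ be a holomorphic isometry of the base fixing a point $x_0$. Locally $\psi^*A-A=d\phi$ with $\phi(x_0)=0$, and $(t,x)\mapsto(t-\phi(x),\psi(x))$ preserves $g$ and $u$. These maps act irreducibly on $u^\perp$. Indeed, they include $U(D/2)$ in the flat case, and otherwise they include the connected isotropy groups of the factors and the permutations of the factors. Property~\ref{p:schur} applies again.

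\emph{Class 3.} The metric is preserved by the reflections $x_i\mapsto-x_i$ and by the transitive group generated by the $\partial_i$ and $\partial_t-\sum q_ix_i\partial_i$. Hence $J$ is constant and $E[J]$ is diagonal. The same maps preserve $k=e^{2q_it}dx_i^2$ for each fixed $i$. So $\Theta_J(k)$ is a constant multiple of $\partial_t$, and its divergence vanishes because $\sum q_i=0$. Moreover $k$ is the Lie derivative of $g$ along $\frac12x_i\partial_i$, so $P_J(k)=0$. Equation \eqref{firstvar} now gives
\begin{equation}\label{pressure3}
 E[J]^i{}_i=\tfrac12J\qquad\text{(no sum)}
\end{equation}
for every $i$. Thus $E[J]$ is perfect.

\emph{Class 4.} Translations of $x,y$, and shifts of $t,r$ combined with dilations of $x,y$, form a transitive isometry group preserving $dt$ and $dr$. The origin is fixed by the isometries in $O(m)\times O(m)$ and by $(t,x,y)\mapsto(-t,y,x)$. Consequently $E[J]=\alpha g+\beta\,dt^2+\beta'dr^2$ with constant coefficients. Its divergence is $2mb\,\beta'dr$, so $\beta'=0$.
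\end{proof}

The Ricci tensors of the last two classes are
\begin{equation}\label{ricci34}
 \Ric=-\Big(\sum q_i^2\Big)u\otimes u
 \qquad\text{and}\qquad
 \Ric=-2mb^2g-2m(b^2+s^2)\,u\otimes u .
\end{equation}
In particular, both classes are proper.

\subsection{Non-Constant Curvature Scalars}

As in \cite{Bleecker,HPP}, we use powers of curvature scalars as test Lagrangians. We then use a non-constant scalar as a clock, which makes the geometry of its level sets available for building further Lagrangians.

\begin{proposition}\label{prop:clock}
Let $(M,g,u)$ be perfect-fluid universal, and let some curvature scalar have non-zero differential at $o\in M$. Suppose that either $dR\neq0$ at $o$ or $R$ is constant near $o$. Then $g$ is of Class 1 near $o$.
\end{proposition}
\begin{proof}
The Lagrangian $R$ shows that $\Ric$ is perfect. By \eqref{EF}, $P_R^*\varphi$ is therefore perfect exactly when $\nabla\nabla\varphi$ is.

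\emph{Step 1: all curvature scalars have gradient parallel to $u$.} Suppose first that $R=R_0$ near $o$. Then $E[(R-R_0)\varphi]=P_R^*\varphi$, so every curvature scalar $\varphi$ has a perfect Hessian. Taking $\varphi=J$ and $\varphi=J^2$ shows that $dJ\otimes dJ$ is perfect, and Property~\ref{p:rank} applies.

Suppose next that $dR\neq0$. The Lagrangians $R^2$ and $R^3$ show that $R$ and $R^2$ have perfect Hessians, so $dR$ is parallel to $u$. Then $d|\nabla R|^2=2\nabla\nabla R(\nabla R,\cdot)$ is parallel to $dR$, and $|\nabla R|^2=F(R)$ near $o$ for a smooth $F$. The Lagrangian $Z=|\nabla R|^2-F(R)$ vanishes on the background. For any curvature scalar $\varphi$ we get
\begin{equation}
 E[\varphi Z]=P_Z^*\varphi=-\varphi\,dR\otimes dR-P_R^*\big(2\Div(\varphi\nabla R)+F'(R)\varphi\big).
\end{equation}
By Property~\ref{p:smooth}, the function $2\Div(\varphi\nabla R)+F'(R)\varphi$ has a perfect Hessian. For $\varphi=(J-J(o'))^3$, this Hessian at the point $o'$ equals
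\[
 12\,g(\nabla J,\nabla R)\,dJ\otimes dJ .
\]
Adding a constant multiple of $R$ to $J$ makes the coefficient non-zero. Hence $dJ$ is parallel to $u$ at every $o'$ near $o$.

\emph{Step 2: the metric is GRW.} In both cases there is a curvature scalar $\chi$ with perfect Hessian and $d\chi=\lambda u$, $\lambda\neq0$. By Step 1, all curvature scalars are locally functions of $\chi$. Projecting
\[
 (\nabla_\mu\lambda)u_\nu+\lambda\nabla_\mu u_\nu=\alpha g_{\mu\nu}+\beta u_\mu u_\nu
\]
orthogonally to $u$ in the index $\nu$ gives $\nabla_\mu u_\nu=Hh_{\mu\nu}$. The function $DH=\Div u$ is a smooth function of curvature scalars, so it depends only on $\chi$. Thus $u_\mu=-\partial_\mu t$ locally, $H=H(t)$, and $g=-dt^2+a(t)^2\gamma$ with $\dot a=Ha$.

\emph{Step 3: the fibre.} Let $S$ be an identically trace-free symmetric curvature tensor of $D$-dimensional Riemannian metrics. For a metric $g'$ and an independent function $\chi'$ with timelike gradient, put
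\begin{equation}
 \Lambda(g',\chi')=\phi(\chi')\,S^i{}_jK^j{}_i .
\end{equation}
Here $\phi$ is any smooth function, $S$ is evaluated on the level sets of $\chi'$, and $K$ is their second fundamental form. By the Gauss equation, $\Lambda$ is a smooth function of complete contractions of the tensors $\nabla^j\Riem$ and $\nabla^j\chi'$. So is its variational derivative $\mathcal E$ with respect to $\chi'$.

It follows that $L(g')=\Lambda(g',\chi(g'))$ is a smooth function of curvature scalars. It also follows that on the background $\mathcal E=\Psi'(\chi)$ for some function $\Psi$. If $E_0$ denotes the metric Euler--Lagrange tensor of $\Lambda$ at fixed $\chi'$, the chain rule gives
\begin{equation}
 E[L]=E_0+P_\chi^*\big(\Psi'(\chi)\big)=E_0+E[\Psi(\chi)]-\tfrac12\Psi(\chi)g .
\end{equation}
By Property~\ref{p:smooth}, $E_0$ is perfect.

Now vary only the spatial metric, by a trace-free $k$ of compact support. On the background $K^j{}_i=H\delta^j_i$, and its variation is $\frac12\partial_tk^j{}_i$. The variation of $S$ drops out because $S$ is identically trace-free. Therefore
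\begin{equation}
 0=\int E_0^{ij}k_{ij}\,dv_g=\frac12\int\phi(\chi)\,S^i{}_j\,\partial_tk^j{}_i\;a^D\,dt\,dv_\gamma ,
\end{equation}
and $\partial_t\big(\phi(\chi)a^DS^i{}_j\big)=0$. The choices $\phi=1$ and $\phi=\chi$ give $S=0$. By Property~\ref{p:riem}, $\gamma$ is locally isotropy irreducible.
\end{proof}

\subsection{Constant Curvature Scalars}\label{sec:csi}

In this subsection $(M,g,u)$ is perfect-fluid universal, all its curvature scalars are constant, and one Euler--Lagrange tensor
\[
 E_*=\alpha_*g+\beta_*\,u\otimes u
\]
has $\beta_*\neq0$ somewhere. The traces of $E_*$ and $E_*^2$ are constant, so $\alpha_*$ and $\beta_*$ are constant. Since $E_*$ is divergence-free,
\begin{equation}\label{geod}
 \Div u=0,\qquad\nabla_uu=0 .
\end{equation}
The next two statements are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:hom}
The spacetime is locally homogeneous. Its local isometries preserve $u$ up to sign, and the group $\sH$ of germs of isometries fixing a point $o$ is compact.
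\end{lemma}

We call a tensor field \emph{invariant} if all local isometries preserve it. Near $o$, such fields correspond to the $\sH$-fixed tensors at $o$.

\begin{lemma}\label{lem:gauge}
Let $k$ be an invariant symmetric tensor, and let $f>0$ be a function such that $df/f$ is invariant. If $P_J(fk)=0$ at $o$ for every curvature scalar $J$, then $fk=\Lie_Yg$ near $o$ for an $\sH$-invariant vector field $Y$ that vanishes at $o$.
\end{lemma}

\subsubsection{Tools From Homogeneous Geometry}

Let $\fg$ be the Lie algebra of germs of Killing fields at $o$, and $\fh$ the subalgebra of those vanishing at $o$. The Cartan--Killing form $\cC$ of $\fg$ is negative definite on $\fh$. Its orthogonal complement $\fm$ is $\sH$-invariant, and evaluation at $o$ gives
\begin{equation}
 \fg=\fh\oplus\fm,\qquad\fm\cong T_oM=\R u\oplus V,\qquad V=u^\perp .
\end{equation}
Tensors at $o$ are extended to $\fg$ by zero on $\fh$. A derivation of $\fg$ that vanishes on $\fh$ preserves $\fm$, since it is skew for $\cC$.

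If $X\in\fm$ commutes with $\fh$, it extends to a vector field $\tilde X$ that commutes with all Killing fields. The difference of $\tilde X$ and the Killing field $X$ vanishes at $o$. So at $o$ the operator $\Lie_{\tilde X}$ acts on $\fg$-invariant tensors as the endomorphism $-\ad X$ of $\fm$. In particular,
\begin{equation}\label{lieder}
 (\Lie_{\tilde X}g)(y,z)=g([X,y],z)+g(y,[X,z]),\qquad
 \Div\tilde X=\tr\ad X,\qquad[\tilde X,\tilde Z]_o=-[X,Z].
\end{equation}
For a $\fg$-invariant one-form $\zeta$ we also have $d\zeta(x,y)=\zeta([x,y])$.

The form $\tau(x)=-\tr\ad x$ is $\sH$-invariant and vanishes on $\fh$ and on $[\fg,\fg]$. It therefore defines a closed invariant one-form, and $\tau(u)=0$ by \eqref{geod}. We define $f$ near $o$ by
\begin{equation}\label{weightf}
 df=f\tau,\qquad f(o)=1 .
\end{equation}
Then $\Div(f\tilde X)=0$ for every invariant vector field $\tilde X$. A Killing field $x$ satisfies $x(f)=\tau(x)f$, with $\tau(x)$ constant.

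The space of \emph{weight} $\lambda$ of an endomorphism is the sum of its real generalized eigenspaces whose eigenvalues have real part $\lambda$. For a derivation of $\fg$, weights add under the bracket, and $\cC$ pairs only opposite weights.

Finally, suppose that $\fm$ is a subalgebra. It is then simply transitive, and it determines $g$ near $o$ together with its scalar product. Suppose further that $\fm$ is the orthogonal sum of an abelian ideal and the span of commuting orthonormal vectors $u,n$, which act on the ideal by $\cU,\cN$. Then
\begin{equation}\label{solv}
 g=-dt^2+dr^2+\big|e^{t\cU+r\cN}d\xi\big|^2 ,
\end{equation}
where $\xi$ ranges over the ideal. If $n$ is absent, the same formula holds with $r$ omitted.

\subsubsection{The Constraint on Anisotropic Perturbations}

Let $\cS$ be the space of invariant symmetric tensors $k$ with $\tr k=0$ and $k(u,u)=0$. Let $\cY$ be the space of germs of $\sH$-invariant vector fields $Y$ with $Y(o)=0$ and $\Lie_Yg=fk$ for some $k\in\cS$.

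\begin{lemma}\label{lem:S}
The map $\cY\to\cS$, $Y\mapsto k$, is onto, and its kernel is the $\sH$-fixed part $\fh^{\sH}$ of $\fh$. Moreover, if $k$ is invariant and trace-free and $fk$ is a Lie derivative of $g$, then $k\in\cS$.
\end{lemma}
\begin{proof}
For invariant $k$, the vector $\Theta_J(fk)$ is $f$ times an invariant vector, so it is divergence-free. If also $\tr k=0$, equation \eqref{firstvar} becomes
\begin{equation}
 P_J(fk)=f\,E[J]^{\mu\nu}k_{\mu\nu}.
\end{equation}
For $k\in\cS$ the right-hand side vanishes because $E[J]$ is perfect, and Lemma~\ref{lem:gauge} provides $Y$. The kernel consists of the $\sH$-invariant Killing fields vanishing at $o$. If $fk=\Lie_Yg$, then $P_J(fk)=Y(J)=0$, and the choice $E[J]=E_*$ gives $k(u,u)=0$.
\end{proof}

For $Y\in\cY$ and $x\in\fg$, we have $\Lie_{[Y,x]}g=-\tau(x)fk$. Hence
\begin{equation}
 \hB x=[Y,x]+\tau(x)Y
\end{equation}
is a Killing field. The map $\hB:\fg\to\fg$ commutes with $\sH$ and vanishes on $\fh$. The Jacobi identity gives
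\begin{equation}\label{cocycle}
 \hB[x,y]=[\hB x,y]+[x,\hB y]-\tau(x)\hB y+\tau(y)\hB x .
\end{equation}
The induced endomorphism of $\fm$ is $Bx=[Y,x]_o$, and
\begin{equation}\label{kB}
 k=-(B+B^T).
\end{equation}
If $B=0$, then $Y$ is a Killing field with vanishing $1$-jet, so $Y=0$. Thus $Y$ is determined by $B$.

\subsubsection{The Non-Unimodular Case}

Assume that $\tau\neq0$. Since $\tau(u)=0$, we can write $\tau=-\theta\,g(n,\cdot)$ with $\theta>0$ and an $\sH$-fixed unit vector $n\in V$. We write $n^\perp$ for its orthogonal complement in $\fm$, and put $\cN=\ad n|_\fm$. Then $\cN$ commutes with $\sH$, and
\[
 \cN n=0,\qquad\cN\fm\subset n^\perp,\qquad\tr\cN=\theta .
\]
Weights below refer to $\ad n$.

\begin{lemma}\label{lem:count}
The group $\sH$ acts irreducibly on $V'=V\cap n^\perp$.
\end{lemma}
\begin{proof}
Write $n^\perp=\fm_0\oplus\fm'$, where $\fm_0$ is the $\sH$-fixed part, of dimension $\ell$, and $\fm'$ is a sum of $\nu$ non-trivial irreducible representations. Since $n^\perp=\R u\oplus V'$, it suffices to exclude $\ell+\nu\geq3$.

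\emph{Step 1: a dimension count.} Let $\cS'$ be the space of invariant symmetric forms on $\fm'$. Then
\[
 \dim\cS=\tfrac12(\ell+1)(\ell+2)+\dim\cS'-2 .
\]
Let $\cY_0\subset\cY$ be defined by $\hB n=0$. The vector $\hB n$ always lies in $\fh^{\sH}\oplus\R n\oplus\fm_0$, so Lemma~\ref{lem:S} gives
\begin{equation}\label{lower}
 \dim\cY_0\geq\tfrac12\ell(\ell+1)+\dim\cS'-2 .
\end{equation}
For $Y\in\cY_0$, equation \eqref{cocycle} with $x=n$ reads $B\cN=\cN B+\theta B$. Thus $B$ lowers weights by $\theta$. It commutes with $\sH$, so it preserves $\R n\oplus\fm_0$ and $\fm'$. We bound the number of such maps on each of these spaces.

On $\fm'$, choose an invariant positive definite product for which the weight spaces are orthogonal. Split each weight space orthogonally into irreducible summands. Symmetrization is injective on weight-lowering maps, and its image is orthogonal to the $\nu$ projections onto the summands. So the equivariant weight-lowering maps of $\fm'$ form a space of dimension at most $\dim\cS'-\nu$.

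On $\R n\oplus\fm_0$, let $d_\lambda$ be the dimension of the space of weight $\lambda$. Sort the weights into two groups by the parity of $\lfloor\lambda/\theta\rfloor$. The weights $\lambda$ and $\lambda-\theta$ lie in different groups. So the maps that lower weights by $\theta$ form a space of dimension
\begin{equation}\label{bip}
 \sum_\lambda d_\lambda d_{\lambda-\theta}\leq\Big\lfloor\frac{(\ell+1)^2}{4}\Big\rfloor .
\end{equation}
Comparison with \eqref{lower} yields
\begin{equation}\label{count}
 \frac{\ell(\ell+1)}{2}-\Big\lfloor\frac{(\ell+1)^2}{4}\Big\rfloor+\nu\leq2 .
\end{equation}
The first two terms add up to $0$ for $\ell=0$, to $\ell-1$ for $\ell=1,2,3$, and to more than $\ell-1$ for $\ell\geq4$. Hence $\ell+\nu\geq3$ forces $\ell+\nu=3$, $1\leq\ell\leq3$, and equality in all the estimates above. Assume this from now on.

\emph{Step 2: the structure in the case of equality.} Every map of $\R n\oplus\fm_0$ that lowers weights by $\theta$, extended by zero on $\fm'$, now comes from $\cY_0$. Equality in \eqref{bip} means that both groups of weights are non-empty, and that each weight in one group differs by $\theta$ from each weight in the other. Since $n$ has weight $0$, either $\theta$ or $-\theta$ occurs. The weight $-\theta$ would allow a map with $Bn\neq0$, so $\theta$ occurs.

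Choose $X\in\fm_0$ of weight $\theta$. Choose a covector $\eta$ with $\eta(X)=1$ that vanishes on $\fm'$ and on the other weight spaces. Then there is $Y\in\cY_0$ with
\begin{equation}\label{specialB}
 Bx=\eta(x)\,n .
\end{equation}
Put $W=n^\perp\cap\ker\eta$. We have $\hB X=n+c$ with $c\in\fh^{\sH}$, and $\hB w\in\fh$ for $w\in W$. The $\fm$-component of \eqref{cocycle} for the pair $(X,w)$ is
\[
 \eta([X,w])\,n=\cN w+[c,w].
\]
The right-hand side lies in $n^\perp$, so both sides vanish. Since $\sH$ is compact, $\cN=-\ad c$ has imaginary eigenvalues on $W$. Therefore the space of weight $\theta$ is $\R X$, and the only other weight is $0$. The left-hand side of \eqref{bip} equals $\ell$, which excludes $\ell=3$.

The bracket $[X,w]$ has weight $\theta$ and is annihilated by $\eta$, so it is zero. Thus $\ad X$ vanishes on $n^\perp$. If $\ell=2$, then $\nu=1$ and $\fm_0=\R X\oplus\R z$ with $z\in W$. In that case $\ad z$ annihilates $X$ and $z$. It also annihilates $n$, because $\cN z=-[c,z]=0$. Its trace is $-\tau(z)=0$, so its symmetric part on the irreducible space $\fm'$ vanishes. For both values of $\ell$, we conclude from \eqref{lieder} that
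\begin{equation}\label{slicekilling}
 \Lie_{\tilde Z}\,g=0\quad\text{on }n^\perp\times n^\perp\quad\text{for every }Z\in\fm_0 .
\end{equation}

\emph{Step 3: the contradiction.} Equations \eqref{lieder}, \eqref{weightf} and \eqref{slicekilling} give
\[
 \Lie_{f\tilde Z}\,g=-f\,(n\otimes\zeta+\zeta\otimes n),\qquad\zeta=(\cN+\theta)Z .
\]
The map $\cN+\theta$ is invertible on $\fm_0$, so we can choose $Z$ with $\zeta=\eta$. By \eqref{kB} and \eqref{specialB}, the field $f\tilde Z-Y$ is then a Killing field. It must commute with the invariant field $\tilde n$. However,
\[
 [Y,\tilde n]_o=Bn=0,\qquad[f\tilde Z,\tilde n]_o=(\cN+\theta)Z\neq0 . \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nonuni}
If $\tau\neq0$, then $g$ is locally of Class 1 or Class 4.
\end{proposition}
\begin{proof}
The space $V'$ is irreducible of dimension $D-1\geq2$, so $\cN$ preserves $\R u$ and $V'$. By \eqref{geod} and \eqref{lieder}, $g(\cN u,u)=g(\nabla_u\tilde n,u)=0$. Hence $[n,u]=0$.

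On $V'$, the map $\cN$ is $b=\theta/(D-1)$ times the identity plus a skew map. Thus $V'$ has weight $b$, while $\fh\oplus\R n\oplus\R u$ has weight $0$. It follows that $[V',V']=0$ and that $\cU=\ad u$ preserves $V'$. So $\fm$ is a subalgebra and $g$ is given by \eqref{solv}.

Let $\sigma$ be the symmetric part of $\cU$ on $V'$. The group $\sH$ preserves $\cU$ up to sign. The symmetric maps $[\cU,\cU^T]$ and $\sigma^2$ are therefore invariant, and hence scalar. The first is trace-free, so it vanishes. Also $\cU$ commutes with $\cN$ and with $\cN^T=2b-\cN$. Thus $\cU,\cU^T,\cN,\cN^T$ all commute, and
\[
 g=-dt^2+dr^2+e^{2br}\big|e^{t\sigma}d\xi\big|^2,\qquad\sigma^2=s^2,\qquad\tr\sigma=\Div u=0 .
\]
For $s\neq0$ this is \eqref{class4}. For $s=0$ it is the product of a line and a hyperbolic space.
\end{proof}

\subsubsection{The Unimodular Case}

Now let $\tau=0$, so that $f=1$. By \eqref{cocycle}, each $\hB=\ad Y$ is a derivation of $\fg$. It vanishes on $\fh$, so it is just $B$ extended by zero. The last step of the next proof uses the convexity of the norm of a Lie bracket, an idea familiar from \cite{KN,Lauret}.

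\begin{lemma}\label{lem:der}
Every invariant trace-free symmetric endomorphism $k$ of $V$, extended by zero on $\fh\oplus\R u$, is a derivation of $\fg$.
\end{lemma}
\begin{proof}
Let $Y,Y'\in\cY$. Both normalize $\fg$, so $\Lie_{[Y,Y']}g$ is invariant. It is trace-free because $\tr[B,B']=0$. By Lemma~\ref{lem:S}, $\cY$ is therefore a Lie algebra, and
\begin{equation}\label{sympl}
 g([B,B']u,u)=0 .
\end{equation}

Choose $B$ corresponding to the given $k$, and put $x=Bu$. From \eqref{kB} and $k(u,\cdot)=0$ we get $B^Tu=-x$ and $x\in V$. The group $\sH$ changes the signs of $x$ and $u$ together, so $k'=u\otimes x+x\otimes u$ lies in $\cS$. A corresponding $B'$ satisfies $(B'+B'^T)u=x$. Equation \eqref{sympl} becomes
\[
 0=g(B'u,B^Tu)-g(Bu,B'^Tu)=-g(x,x),
\]
so $x=0$.

Consider the Lie algebra of all $B$ from $\cY$ with $Bu=B^Tu=0$. It generates a group of automorphisms of $\fg$ that commute with $\sH$, fix $\fh\oplus\R u$ pointwise, and have determinant one on $V$. By what we have just shown, the orbit of $h$ under this group is open among the invariant scalar products on $V$ with the same volume. So it contains $h_\varepsilon=h(e^{\varepsilon k}\cdot,\cdot)$ for small $\varepsilon$.

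Extend $h_\varepsilon$ to $\fg$ by a fixed positive definite product on $\fh\oplus\R u$, orthogonal to $V$. The norm of the Lie bracket in this product is constant along the orbit. Take an orthonormal eigenbasis of $k$ at $\varepsilon=0$, with eigenvalues $k_i$ and structure constants $c_{ij}^l$. The squared norm is
\[
 \sum_{i,j,l}e^{\varepsilon(k_l-k_i-k_j)}\,(c_{ij}^l)^2 .
\]
Its second derivative at $\varepsilon=0$ vanishes only if $k_l=k_i+k_j$ whenever $c_{ij}^l\neq0$. This says that $k$ is a derivation.
\end{proof}

\begin{proposition}\label{prop:uni}
If $\tau=0$, then $g$ is locally of Class 1, 2 or 3.
\end{proposition}
\begin{proof}
By \eqref{geod}, $\cU=\ad u$ preserves $V$ and is trace-free. Write $\cU=\sigma+\Gamma$ on $V$, with $\sigma$ symmetric and $\Gamma$ skew. Define a skew map $\Phi$ of $V$ by
\[
 h(\Phi x,y)=du(x,y)=g(u,[x,y]).
\]
Each element of $\sH$ multiplies $\sigma$, $\Gamma$ and $\Phi$ by the same sign as $u$. We first record two observations.
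\begin{itemize}
\item[(a)] If $\cC$ vanishes on $V\times V$, then $[V,V]\subset\fm$. Indeed, $\cC([x,y],z)=\cC(x,[y,z])=0$ for $x,y\in V$ and $z\in\fh$.
\item[(b)] If $[V,V]=0$, then $g$ is of Class 3. Indeed, $Q=[\cU,\cU^T]$ is a derivation by Lemma~\ref{lem:der}, so it commutes with $\cU$. Then $\tr Q^2=\tr([Q,\cU]\,\cU^T)=0$, so $\cU$ is normal. Formula \eqref{solv} gives $g=-dt^2+|e^{t\sigma}d\xi|^2$. Here $\sigma\neq0$, since a flat metric has $\beta_*=0$.
\end{itemize}

\emph{Case 1: $V$ is reducible.} Let $V_1$ be an irreducible summand of least dimension $d_1$, and let $V_2$ be its orthogonal complement, of dimension $d_2$. By Lemma~\ref{lem:der}, there is a derivation with weight $d_2$ on $V_1$, weight $-d_1$ on $V_2$, and weight $0$ on $\fh\oplus\R u$. Hence $[V_1,V_1]=[V_2,V_2]=0$. If $d_1\neq d_2$, then also $[V_1,V_2]=0$, and (b) applies.

If $d_1=d_2$, then $V_2$ is irreducible too, and $[V,V]\subset\fh\oplus\R u$. Write $\cC(x,y)=h(Tx,y)$ on $V$. Since $\cC(V_i,V_i)=0$, the invariant map $T$ is trace-free. It is therefore a derivation, and
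\[
 0=\cC(Tx,y)+\cC(x,Ty)=2h(T^2x,y).
\]
So $T=0$, and (a) gives $[x,y]=-h(\Phi x,y)\,u$ on $V$. If $\Phi=0$, then (b) applies. Otherwise $\Phi$ interchanges $V_1$ and $V_2$, and $\Phi^2$ is a negative scalar. Given $z\in V$, we can choose $x\neq0$ in $V$ orthogonal to $z$ and $\Phi z$, because $D\geq3$. The Jacobi identity for $x,\Phi x,z$ gives $[u,z]=0$. Thus $\fm$ is a Heisenberg algebra with centre $\R u$, and $g$ is \eqref{class2} with a flat base.

\emph{Case 2: $V$ is irreducible.} The symmetric maps $\sigma^2$, $\Phi^2$, $[\sigma,\Gamma]$ and $[\sigma,\Phi]$ are invariant, so they are scalars, and the two commutators vanish. By \eqref{geod}, $\Lie_u\,du=0$. This reads $\Phi\,\cU+\cU^T\Phi=0$, or
\[
 2\sigma\Phi=[\Gamma,\Phi].
\]
Multiplying by $\sigma\Phi$, which commutes with $\Phi$, and taking the trace gives $\tr(\sigma^2\Phi^2)=0$. So $\sigma=0$ or $\Phi=0$.

If both vanish, $u$ is parallel and $g=-dt^2+\gamma$. The group $\sH$ acts irreducibly by isometries of $\gamma$, so $g$ is of Class 1.

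If $\Phi=0$ and $\sigma^2=s^2\neq0$, then $\cU$ is normal. The derivation $\ad u$ has weights $\pm s$ on the eigenspaces $V_\pm$ of $\sigma$, and weight $0$ on $\fh\oplus\R u$. Since $\Phi=0$, this gives $[V,V]\subset\fh$. On $V$ the form $\cC$ is a multiple of $h$, and it vanishes on $V_+\times V_+$. So it vanishes on $V\times V$, and (a) and (b) apply.

If $\sigma=0$ and $\Phi\neq0$, the field $u$ is a Killing field and is central in $\fg$. Locally $g=-(dt+A)^2+\gamma$, where $dA=-du$ is a non-degenerate form on the base. The quotient $\bar\fg$ of $\fg$ by this Killing field acts effectively and transitively on the base. It preserves $\gamma$ and $dA$ and has isotropy algebra $\bar\fh\cong\fh$. There are two possibilities.

Suppose that $\bar\fg$ is not semisimple. The last non-zero term of the derived series of its radical is an $\sH$-invariant abelian ideal. By effectiveness, it is not contained in $\bar\fh$. By irreducibility, its values span the tangent space. Hence $\gamma$ and $dA$ have constant coefficients in suitable coordinates. As $\Phi^2$ is scalar, $g$ is \eqref{class2} with a flat base.

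Suppose that $\bar\fg$ is semisimple, with Cartan--Killing form $\bar\cC$. We follow the classical argument for homogeneous K\"ahler spaces \cite{Borel}. The closed invariant form $dA$ is a $2$-cocycle on $\bar\fg$. By Whitehead's lemma it equals $\bar\cC([\xi,x],y)$ for some $\xi\in\bar\fg$. Its null space is $\bar\fh$, so $\bar\fh$ is the centralizer of $\xi$. On $\bar\fm=\bar\fh^\perp$, the form $\bar\cC$ is a non-zero multiple of $\gamma$, by irreducibility. So $\ad\xi$ is a non-zero multiple of $\Phi$ there, with eigenvalues $\pm i\lambda\neq0$. Since $\pm2i\lambda$ are not eigenvalues, $[\bar\fm,\bar\fm]\subset\bar\fh$. The base is therefore locally symmetric, and $dA$ is parallel and a constant multiple of a K\"ahler form.

The group $\sH$ preserves the flat de Rham factor and permutes the other factors. By irreducibility, the base is flat or its irreducible factors are all isometric. They are then holomorphically isometric, because the complex structure of such a factor is unique up to sign and is reversed by an isometry. So $g$ is of Class 2.
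\end{proof}

\subsection{The Classification}

We can now state the main result in full.

\begin{theorem}[\textbf{Classification}]\label{thm:main}
Let $D\geq3$. Every metric of Classes 1--4 is perfect-fluid universal with respect to $u=\partial_t$. Conversely, let $(M,g,u)$ be a connected proper perfect-fluid universal spacetime of dimension $D+1$. Then every point has a neighbourhood isometric to an open subset of one of these metrics, with $u=\pm\partial_t$. The class is the same at all points.
\end{theorem}
\begin{proof}
The first statement is Proposition~\ref{prop:suff}. For the converse, let $M_1$ be the set of points satisfying the hypotheses of Proposition~\ref{prop:clock}. Let $M_2$ be the set of points near which all curvature scalars are constant. Their union is open and dense. By properness, Section~\ref{sec:csi} applies to each component of $M_2$. So Propositions~\ref{prop:clock}, \ref{prop:nonuni} and \ref{prop:uni} give the local form of $g$ on $M_1\cup M_2$.

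Let $\psi$ be the sum of the squared norms of the shear and the vorticity of $u$. It vanishes in Class 1 and is a positive constant in the other classes.

Suppose that $\psi\not\equiv0$, and let $M'$ be a component of $\{\psi\neq0\}$. It misses the closure of $M_1$, so all curvature scalars are constant on it. By Lemma~\ref{lem:hom}, $M'$ is locally homogeneous and $\psi$ is constant on it. Hence $M'$ is closed, so $M'=M$. The metric is then locally one fixed member of Class 2, 3 or 4.

Suppose that $\psi\equiv0$. Then $g$ is of Class 1 on a dense open set. The equations $\nabla u=Hh$ and $dH\wedge u=0$, with $H=\Div u/D$, extend by continuity to $M$. So $g$ is GRW near every point. The criterion of Property~\ref{p:riem} holds on a dense subset of each local fibre, and by continuity it holds everywhere.
\end{proof}

\section{Applications to Modified Theories of Gravity}\label{sec:app}

We consider actions $\frac1{2\kappa}\int L\,dv_g+S_{\rm matter}$, where $L$ is a smooth function of curvature scalars and the matter is minimally coupled. The field equations are $\kappa T_{\mu\nu}=-E[L]_{\mu\nu}$, and $-E[R]$ is the Einstein tensor.

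\subsection{Field Equations}

Each metric in Theorem~\ref{thm:main} solves each of these theories with a comoving perfect fluid, whose density $\rho$ and pressure $p$ are determined by $L$. In Class 1 they are functions of $t$. In the other classes they are constants, so the field equations reduce to two algebraic relations. For Classes 2 and 3 these relations can be read off from the value of $L$ on the family.

In Class 3, the variation $k=-u\otimes u$ replaces $q_i$ by $q_i/\sqrt{1+\varepsilon}$. The vector $\Theta_L(k)$ is again a constant multiple of $u$. Equations \eqref{firstvar} and \eqref{pressure3} give
\begin{equation}
 \kappa p=-\frac L2,\qquad\kappa(\rho+p)=-\frac12\sum_iq_i\frac{\partial L}{\partial q_i}.
\end{equation}
For $L=R=\sum q_i^2$, this yields $\kappa\rho=\kappa p=-\frac12\sum q_i^2$, in agreement with \eqref{ricci34}.

In Class 2, write $\Ric_\gamma=\lambda\gamma$. Multiplying the two terms of \eqref{class2} by constants $x$ and $y$ replaces $(\omega,\lambda)$ by $(\sqrt x\,\omega/y,\lambda/y)$. For the corresponding variations, $\Theta_L$ is a constant multiple of $u$, and \eqref{firstvar} gives
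\begin{equation}
 \kappa\rho=\frac12\Big(L+\omega\frac{\partial L}{\partial\omega}\Big),\qquad
 \kappa p=-\frac L2+\frac1D\Big(\omega\frac{\partial L}{\partial\omega}+\lambda\frac{\partial L}{\partial\lambda}\Big).
\end{equation}
The last term is absent for a flat base. In general relativity, $L=R=D(\lambda+\omega^2)$.

\subsection{Generalized Robertson--Walker Spacetimes}

Call a field on a GRW spacetime \emph{compatible} if it is preserved by all local isometries of the fibre, acting at fixed $t$. The next corollary gives the exact range of GRW geometries in which the perfect-fluid conclusion of \cite[Corollary~1]{DH} holds. Properness is not required.

\begin{corollary}\label{cor:grw}
For $g=-dt^2+a(t)^2\gamma$, $u=\partial_t$ and $D\geq3$, the following are equivalent.
\begin{itemize}
\item[(i)] The metric field equations are perfect in every theory built from the metric, the curvature, compatible tensor fields of any rank, and their covariant derivatives.
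\item[(ii)] The spacetime is perfect-fluid universal.
\item[(iii)] The fibre $\gamma$ is locally isotropy irreducible.
\end{itemize}
\end{corollary}
\begin{proof}
Property~\ref{p:schur} shows that (iii) implies (i), and (i) contains (ii). Assume (ii). By Property~\ref{p:riem} and continuity, it suffices to prove (iii) on a dense subset of the fibre. Propositions~\ref{prop:clock}, \ref{prop:nonuni} and \ref{prop:uni} leave only one case to consider: a product neighbourhood on which $g$ is Einstein and has constant curvature scalars.

There $\gamma$ is Einstein, and the squared norm of the Weyl tensor of $g$ is $|W_\gamma|^2/a^4$, where $W_\gamma$ is the Weyl tensor of $\gamma$. Since this norm is constant, either $W_\gamma=0$ or $a$ is constant. In the first case $\gamma$ has constant curvature. In the second, $\gamma$ is Ricci-flat with constant curvature scalars. It is then locally homogeneous \cite{PTV}, and a locally homogeneous Ricci-flat Riemannian metric is flat \cite{Spiro}.
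\end{proof}

For example, the fibres $\mathbb{CP}^2$ and $S^2\times S^2$ with equal radii give perfect-fluid universal cosmologies that are not FLRW, for every $a(t)$. Many more isotropy irreducible spaces are listed in \cite{Wolf,WZ}. The Einstein product metric on $S^2\times S^3$ is not isotropy irreducible. The corresponding GRW spacetimes have perfect-fluid equations in the theories of \cite{CMM1,CMM2}, but not in all theories.

The monomial decomposition of \cite{DH} does not extend in the same way. The Riemann tensor is compatible, and if it is a combination of monomials in $g$ and $u$, then the Weyl tensor vanishes and $\gamma$ has constant curvature. So on every GRW spacetime other than FLRW, the decomposition fails at rank four.

\subsection{Four-Dimensional Spacetimes}

\begin{proof}[Proof of Corollary~\ref{cor:4d}]
Class 2 does not occur for $D=3$. In Class 1 the fibre is a three-dimensional Einstein space, so it has constant curvature and $g$ is locally FLRW. In Classes 3 and 4 we have $\Div u=0$, and \eqref{ricci34} gives $R_{\mu\nu}\xi^\mu\xi^\nu<0$ for every null vector $\xi\neq0$. Since the class is the same at all points, either extra condition excludes both.
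\end{proof}

The two exceptional families have flat and hyperbolic spatial sections respectively. They are the Bianchi~I and Bianchi~V counterparts of the static flat and open FLRW models, and they reduce to those models as the shear tends to zero.

\section{Conclusion}

Theorem~\ref{thm:main} turns the perfect-fluid universality of FLRW spacetimes into a necessary and sufficient condition in every dimension $D+1\geq4$. No symmetry is assumed, and homogeneity of the spatial sections or of the spacetime is part of the conclusion.

Three mechanisms produce the perfect-fluid form. In Classes 1 and 2 it is the irreducibility of the isotropy group. In Class 3 it is the invariance of the action under rescalings of the spatial coordinates. In Class 4 it is the Bianchi identity combined with isotropy that includes a time reversal. Only the first mechanism allows expansion, and in four dimensions it leaves only FLRW.

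The classification is local and concerns Lagrangians built without the Levi-Civita tensor. It does not cover $D=2$, or regions in which all field equations are proportional to the metric. It would be interesting to find a small explicit set of Lagrangians that already forces the conclusion, and to treat connections with torsion or non-metricity.

\appendix
\section{Invariant-Theoretic Proofs}\label{app}

Write $\cR_j=(\Riem,\nabla\Riem,\ldots,\nabla^j\Riem)$, evaluated at a point in an orthonormal frame. We use three standard facts.

\medskip
\noindent\textbf{(F1)} Let a compact group $\sK$ act orthogonally on finite-dimensional spaces $W$ and $W'$, and let $v\in W$ have stabilizer $\sK_v$. Then:
\begin{itemize}
\item invariant polynomials separate the orbits in $W$;
\item the values at $v$ of equivariant polynomial maps $W\to W'$ are all the $\sK_v$-fixed vectors of $W'$;
\item the gradients at $v$ of invariant polynomials are all the $\sK_v$-fixed vectors normal to the orbit.
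\end{itemize}
For smooth maps these statements follow from the slice theorem \cite{Bredon}. They pass to polynomials by $C^1$ approximation and averaging over $\sK$.

\medskip
\noindent\textbf{(F2)} For $O(D)$, the polynomial invariants and covariants of tensors are spanned by contractions with the metric. For $\sK=O(1)\times O(D)$, the polynomial invariants are spanned by complete contractions with $g$ and with the projection $\Pi$ onto the time direction \cite{Weyl}.

\medskip
\noindent\textbf{(F3)} Suppose that for every $j$ the values of $\cR_j$ at any two points of a connected pseudo-Riemannian manifold are related by a linear isometry. Then the manifold is locally homogeneous \cite{Singer,PS}; see also \cite{Lujan}. It is locally a coset space, so the metric and the invariant tensors are real analytic. By analyticity, the local isotropy group is the group of linear isometries preserving all $\cR_j$ \cite[Ch.~VI, \S7]{KobNom}. When this group is compact, it is the stabilizer of $\cR_j$ in any compact group of linear isometries containing it, for all large $j$. This holds because a decreasing sequence of compact Lie groups stabilizes.

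\begin{proof}[Proof of Property~\ref{p:riem}]
If the isotropy is irreducible, an invariant symmetric tensor has only one eigenspace. Conversely, the hypothesis applied to $dJ\otimes dJ$ shows that all curvature scalars are constant. By (F1)--(F3) the metric is locally homogeneous, as in \cite{PTV}. By (F1) and (F2), every symmetric tensor at a point that is fixed by the isotropy group is the value of a curvature tensor. In particular, the projection onto an invariant subspace is a multiple of the identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hom}]
The projection onto $\R u$ is $\Pi=(\alpha_*-E_*)/\beta_*$, which is a curvature tensor with constant coefficients. In frames adapted to $u$, every $\sK$-invariant polynomial of $\cR_j$ is therefore a curvature scalar, by (F2), and is constant. By (F1) and (F3), the spacetime is locally homogeneous. Local isometries preserve $\Pi$, so $\sH$ is a closed subgroup of $\sK$.
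\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
The metrics $g_\varepsilon=g+\varepsilon fk$ are analytic and $\sH$-invariant near $o$. Choose $\sH$-equivariant linear isometries
\[
 \iota_\varepsilon:(T_oM,g)\to(T_oM,g_\varepsilon),
\]
smooth in $\varepsilon$, with $\iota_0$ the identity. Use them to pull back the curvature tensors of $g_\varepsilon$ at $o$. This gives $\sH$-fixed curves $\cR_j(\varepsilon)$ and $E_*(\varepsilon)$.

The timelike eigenvalue of $E_*$ is simple. So $E_*(\varepsilon)$ has a unit timelike eigenvector near $u$, which depends smoothly on $\varepsilon$ and transforms under $\sH$ in the same way as $u$. The boost taking $u$ to this eigenvector commutes with $\sH$. After composing $\iota_\varepsilon$ with it, we may assume that $E_*(\varepsilon)$ preserves $\R u$ and $V$.

Choose a polynomial $Q$ with
\[
 Q(\alpha_*-\beta_*)=1,\qquad Q(\alpha_*)=0,\qquad Q'(\alpha_*-\beta_*)=Q'(\alpha_*)=0 .
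\]
Then $Q(E_*(\varepsilon))=\Pi+O(\varepsilon^2)$. Replacing $\Pi$ by $Q(E_*)$ in (F2) turns any $\sK$-invariant polynomial of $\cR_j$ into a curvature scalar, without changing its derivative at $\varepsilon=0$. By hypothesis, that derivative vanishes.

For large $j$, the stabilizer of $\cR_j(0)$ in $\sK$ is $\sH$, and $\cR_j'(0)$ is $\sH$-fixed. By (F1), the component of $\cR_j'(0)$ normal to the $\sK$-orbit is the gradient of an invariant polynomial. This gradient is orthogonal to $\cR_j'(0)$, so it vanishes. Hence
\[
 \cR_j'(0)=\Xi\cdot\cR_j(0)
\]
for some $\Xi$ in the Lie algebra of $\sK$. As $j$ grows, the solutions $\Xi$ form a decreasing sequence of non-empty affine subspaces, so one $\Xi$ works for all $j$. Averaging makes it commute with $\sH$. After correcting $\iota_\varepsilon$ by the rotations generated by $\Xi$, we have $\cR_j'(0)=0$ for all $j$.

Now define the $\sH$-equivariant local diffeomorphisms
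\[
 \Psi_\varepsilon=\exp_o^{g_\varepsilon}\circ\,\iota_\varepsilon\circ(\exp_o^g)^{-1}.
\]
The Taylor coefficients of a metric in normal coordinates are universal polynomials in the $\cR_j$. Therefore $\frac d{d\varepsilon}\Psi_\varepsilon^*g_\varepsilon|_{\varepsilon=0}$ vanishes to infinite order at $o$. It is analytic, so it vanishes near $o$. Thus $fk=\Lie_Yg$ for $Y=-\frac d{d\varepsilon}\Psi_\varepsilon|_{\varepsilon=0}$, which is $\sH$-invariant and vanishes at $o$.
\end{proof}

\end{document}
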